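\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{oss}[lemma]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[Energies of orbits with conormal boundary conditions]{On the range of energies carrying Euler-Lagrange orbits with conormal boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Tonelli Lagrangian on a closed manifold and let $Q_0,Q_1$ be closed submanifolds which intersect cleanly. We find Euler-Lagrange orbits satisfying the conormal boundary conditions for almost every energy between the minimum of the Hamiltonian on $N^*Q_0\cap N^*Q_1$ and the Ma\~n\'e critical value of the universal cover. A cohomological version holds for arbitrary intersections. For $Q_0=Q_1$ the lower bound is the least energy at which the boundary conditions can be met. We also remove the local assumptions on the intersection from Asselle's theorem for high energies. It follows that on surfaces, on tori and on manifolds with finite fundamental group, every proper closed submanifold has a chord at almost every energy that is not trivially excluded. Examples show that the lower bound is sharp and that ``almost every'' cannot be replaced by ``every''.
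\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold and $L:TM\to\R$ a Tonelli Lagrangian, with energy $E$ and dual Hamiltonian $H:T^*M\to\R$. Fix two non-empty closed connected submanifolds $Q_0,Q_1\subseteq M$. A solution $\gamma:[0,T]\to M$ of the Euler-Lagrange equation, with $T>0$, is a \emph{connecting orbit} if its momentum starts on the conormal bundle of $Q_0$ and ends on that of $Q_1$:
\[
\big(\gamma(0),d_vL(\gamma(0),\dot\gamma(0))\big)\in N^*Q_0,\qquad \big(\gamma(T),d_vL(\gamma(T),\dot\gamma(T))\big)\in N^*Q_1 .
\]
If $Q_0=Q_1=Q$, it is called an \emph{Arnold chord} of $Q$, and we write $Q$ only once in the notation. We are concerned with the problem studied by Asselle in \cite{Ass16}.

\begin{question}
Which energy levels carry a connecting orbit?
\end{question}

Clearly there is none with energy less than
\[
k(L;Q_0,Q_1):=\max\Big\{\min_{N^*Q_0}H,\ \min_{N^*Q_1}H\Big\}.
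\]
The connecting orbits with energy $k$ are the critical points of the restriction $\A_k$ of the action
\[
S_k(\gamma)=\int_0^T\big[L(\gamma,\dot\gamma)+k\big]\,dt
\]
to the space $\M$ of $H^1$-paths of arbitrary duration from $Q_0$ to $Q_1$. The points of $Z:=Q_0\cap Q_1$ give the constant paths in $\M$. For a subgroup $G<\pi_1(M)$, not necessarily normal, the \emph{Ma\~n\'e critical value} of $\widetilde M/G$ is
\[
c(L;G):=\inf\big\{k\ \big|\ S_k(\delta)\ge0\text{ for all loops $\delta$ freely homotopic to an element of }G\big\}.
\]
The trivial group gives $c_u(L)$, and $\pi_1(M)$ gives $c(L)$. Let $K_i$ be the image of $\pi_1(Q_i)$ in $\pi_1(M)$. The normal subgroup generated by $K_0$ and $K_1$ gives the value $c(L;Q_0,Q_1)$ of \cite{Ass16}. For a connected component $\NN$ of $\M$ we also set
\[
c_\NN:=\inf\Big\{k\ \Big|\ \inf_\NN\A_k>-\infty\Big\},\qquad k_\NN:=\sup\Big\{k\ \Big|\ \inf_\NN\A_k<0\Big\}.
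\]
Then $c_\NN\le k_\NN$, and $c_\NN\le c(L;Q_0,Q_1)$ by Lemma \ref{lem:bounded}.

There are two existence theorems in \cite{Ass16}. The first concerns $k>c(L;Q_0,Q_1)$. In the components containing constant paths it needs local assumptions on $Z$ and leaves out the energy $k_\NN$. The second is a mountain pass theorem for lower energies. It applies to almost every energy above
\begin{equation}\label{eq:old}
\max_{q\in\Omega}E(q,0)+\max_{q\in\Omega}\frac{|d_vL(q,0)|^2}{4a},
\end{equation}
where $\Omega$ is an isolated component of $Z$ and $2a$ is a lower bound for $d_{vv}L$. This is in general far from the necessary bound. For Arnold chords of a magnetic Lagrangian $\frac12|v|^2+\vartheta_q(v)$, for instance, \eqref{eq:old} equals $\frac12\max_Q|\vartheta|^2$, while $k(L;Q)=\frac12\min_Q\big|\vartheta|_{TQ}\big|^2$. The problem of going below \eqref{eq:old} is raised in \cite[Remark 5.3]{Ass16}.

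We begin with high energies. Write $\NN=\PP\times(0,\infty)$, where $\PP$ consists of paths parametrized on $[0,1]$ and the second factor is the duration. Let $Z_\NN:=Z\cap\PP$. We call $\NN$ \emph{inessential} if $Z_\NN$ is non-empty and has a basis of open neighborhoods in $\PP$ whose inclusions into $\PP$ are weak homotopy equivalences. Otherwise $\NN$ is \emph{essential}.

\begin{teo}\label{thm:high}
Let $\NN$ be a connected component of $\M$ and let $k>c_\NN$. If $\NN$ is essential, or if $\inf_\NN\A_k<0$, then $\NN$ contains a connecting orbit with energy $k$.
\end{teo}

Nothing is assumed about the local structure of $Z$, and the energy $k_\NN$ is allowed. The components treated by minimax in \cite[Theorem 1]{Ass16} are essential (Remark \ref{rem:essential}). Inessential components are a true exception, as the two coordinate circles of a flat torus show.

For low energies we need a lower and an upper threshold. Suppose $Z\neq\emptyset$ and define an upper semicontinuous function $h:Z\to\R$ by
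\[
h(q):=\inf\big\{H(q,d_qf)\ \big|\ f\in C^\infty(M),\ f|_{Q_0\cup Q_1}=0\big\}.
\]
Using \v Cech cohomology with coefficients in $\Z_2$, we put
\[
\kappa:=\inf\big\{k\ \big|\ \check H^*(Z)\to\check H^*(\{h\ge k\})\text{ is not injective}\big\}.
\]
We will see in Lemma \ref{lem:kappa} that $\kappa$ never exceeds \eqref{eq:old}, and that for a clean intersection
\begin{equation}\label{eq:clean}
\kappa=\min_{N^*Q_0\cap N^*Q_1}H .
\end{equation}
Next, let $J_i<\pi_1(M,q_i)$, with $q_i\in Q_i$, be the \emph{Jiang subgroup} of the inclusion $Q_i\hookrightarrow M$. It consists of the classes of the loops $\zeta(q_i,\cdot)$, where $\zeta:Q_i\times S^1\to M$ is continuous and $\zeta(q,0)=q$ for all $q$. We put
\[
c_J:=\max\{c(L;J_0),c(L;J_1)\}\ \ge\ c_u(L).
\]

\begin{teo}\label{thm:low}
Suppose that $Q_0\cap Q_1\neq\emptyset$.
\begin{enumerate}
\item Almost every $k\in(\kappa,c_J)$, and in particular almost every $k\in(\kappa,c_u(L))$, is the energy of a connecting orbit.
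\item If $\Omega$ is a connected component of $Z$ and $\NN$ is the component of $\M$ containing it, then the same holds for almost every $k\in(\max_\Omega h,k_\NN)$.
\end{enumerate}
\end{teo}

The main statement is (1). Statement (2) covers all the energies for which the mountain pass class of \cite[Theorem 3]{Ass16} is non-empty; see Remark \ref{rem:gap} for the upper end of the interval claimed there. For $Q_0=Q_1=Q$, formula \eqref{eq:clean} reads $\kappa=k(L;Q)$, so the lower threshold is the best possible.

\begin{cor}\label{cor:chords}
Every closed connected submanifold $Q\subsetneq M$ has an Arnold chord with energy $k$ for almost every $k\in(k(L;Q),c_J)$ and for every $k>c(L;Q)$.
\end{cor}

In many cases the two theorems fit together and answer the Question for Arnold chords up to a set of measure zero.

\begin{teo}\label{thm:whole}
Let $Q\subsetneq M$ be a closed connected submanifold. Assume one of the following:
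\begin{enumerate}
\item[(a)] the image of $\pi_1(Q)$ in $\pi_1(M)$ is finite;
\item[(b)] $M$ is finitely covered by $\T^m\times N$, with $N$ simply connected;
\item[(c)] $Q$ is a torus and $M$ is not aspherical;
\item[(d)] $Q$ is a circle and $M$ admits a metric of negative curvature;
\item[(e)] $M$ is a surface.
\end{enumerate}
Then, for every Tonelli Lagrangian $L$, almost every $k>k(L;Q)$ is the energy of an Arnold chord of $Q$.
\end{teo}

Case (b) includes compact Lie groups, flat manifolds and all manifolds with finite fundamental group. We have not been able to decide whether the conclusion of Theorem \ref{thm:whole} holds for every pair $(M,Q)$. By Corollary \ref{cor:chords}, only the interval $[c_J,c(L;Q)]$ can be in doubt, and Remark \ref{rem:limit} shows where our method stops.

Finally, the exceptional null set cannot be removed, and $\kappa$ cannot be lowered in general when $Q_0\neq Q_1$ either.

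\begin{teo}\label{thm:examples}
\begin{enumerate}
\item On every closed surface there are a magnetic Lagrangian $L$ and a point $Q$, with $k(L;Q)=0$ and $c_u(L)=c(L)=\frac12$, having the following property. There is a Cantor set $\mathcal E\subset[0,\frac12]$, containing $0$ and $\frac12$, such that $k>0$ is the energy of an Arnold chord if and only if $k\notin\mathcal E$.
\item If $Q_0$ and $Q_1$ intersect and neither contains the other, then there is a Tonelli Lagrangian with $k(L;Q_0,Q_1)<\kappa<c_u(L)$ which has no connecting orbit of energy less than $\kappa$.
\end{enumerate}
\end{teo}

Let us comment on related work and on the origin of our tools. For geodesics the problem goes back to Grove \cite{Gro73}. Merry \cite{Mer14} treats supercritical levels by Rabinowitz Floer homology. Bro\'ci\'c, Cant and Shelukhin \cite{BCS25} prove the chord conjecture for conormal Legendrians in cosphere bundles, and they announce there a criterion for clean intersections which is a contact analogue of Theorem \ref{thm:high}; see also \cite{BC26}. Levels below $c_u(L)$ are in general not of contact type, and these results do not apply to them. Relative Hofer-Zehnder capacities give chords on dense or full measure sets of levels \cite{LR13,Rod25}. The main application in \cite{Rod25} assumes the vanishing of wrapped Floer homology, which for a conormal bundle is the homology of $\M$ \cite{APS08}.

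Theorem \ref{thm:low} is the counterpart for chords of Contreras' theorem on periodic orbits of low energy \cite{Con06,Abb13}. As in those papers, we use Struwe's monotonicity argument \cite{Str90} and Bangert's idea of moving one loop at a time \cite{Ban80}. The use of a family of loops together with its inverse is modelled on Irie's argument with the loop product \cite{Iri14}. Our contribution is a linking argument which replaces the mountain pass. It needs the action of short paths to be positive only near $\{h<k\}$, rather than near a whole component of $Z$.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:functional} contains the analytic properties of $\A_k$ and a minimax lemma.
\item Section \ref{sec:values} deals with the values $c_\NN$, $c_J$ and $\kappa$.
\item Sections \ref{sec:high} and \ref{sec:low} contain the proofs of Theorems \ref{thm:high} and \ref{thm:low}.
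\item Section \ref{sec:chords} is devoted to Corollary \ref{cor:chords} and Theorem \ref{thm:whole}.
\item Section \ref{sec:examples} gives the examples of Theorem \ref{thm:examples}.
\end{itemize}

\section{The free-time Lagrangian action functional}\label{sec:functional}

Fix a Riemannian metric on $M$. In a bounded range of energies, both the orbits and the critical values above are determined by the corresponding sublevels of $H$. As in \cite{Ass16}, we may therefore modify $L$ outside a large compact set and assume that it is quadratic at infinity. Then $d_{vv}L[u,u]\ge2a|u|^2$ for some $a>0$, and
\begin{equation}\label{eq:growth}
C^{-1}|v|^2-C\ \le\ L(q,v),\,E(q,v)\ \le\ C(|v|^2+1).
\end{equation}
Throughout, $C$ denotes a positive constant which may change from line to line.

A path $\gamma:[0,T]\to M$ is identified with the pair $(x,T)$, where $x(s)=\gamma(sT)$. Thus $\M$ is the product of $(0,\infty)$ with the complete Hilbert manifold of $H^1$-paths $[0,1]\to M$ from $Q_0$ to $Q_1$, and we give it the product metric. The length $\ell$ is a continuous function on $\M$. We have
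\begin{equation}\label{eq:basic}
\A_k=\A_{k'}+(k-k')T,\qquad \A_k(x,T)\ge\frac{\|x'\|_2^2}{CT}-CT,
\end{equation}
where $C$ depends on $k$, and
\begin{equation}\label{eq:dT}
\frac{\partial\A_k}{\partial T}(x,T)=\frac1T\int_0^T\big[k-E(\gamma,\dot\gamma)\big]\,dt .
\end{equation}
We use the following facts, which are Propositions 2.1, 2.2 and Lemma 2.7 of \cite{Ass16}.

\begin{prop}\label{prop:known}
The functional $\A_k$ is of class $C^1$ with locally Lipschitz gradient, and its critical points are the connecting orbits with energy $k$. A Palais-Smale sequence whose durations stay in a compact subset of $(0,\infty)$ has a convergent subsequence.
\end{prop}

Given $0<b<b'$, choose a smooth function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,b]$ and equals $1$ on $[b',\infty)$. The \emph{truncated flow} $\phi_s$ is the flow of
\[
-\chi(\A_k)\,\frac{\nabla\A_k}{\sqrt{1+|\nabla\A_k|^2}} .
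\]
The next lemma is a form of \cite[Lemmas 2.5 and 2.6]{Ass16}.

\begin{lemma}\label{lem:flow}
The truncated flow is defined for all $s\ge0$. A Palais-Smale sequence at a positive level with bounded durations has a convergent subsequence.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} we have $E\ge C^{-1}L-C$, so \eqref{eq:dT} gives $\partial_T\A_k\le C-\A_k/(CT)$. Hence for every $b>0$ there is $T_b>0$ such that $\partial_T\A_k\le-1$ whenever $\A_k\ge b$ and $T\le T_b$. Along the truncated flow, $T$ therefore does not decrease while $T\le T_b$. Since the vector field is bounded, the first claim follows. The same inequality keeps the durations of a Palais-Smale sequence at a positive level away from zero, and Proposition \ref{prop:known} gives the second claim.
\end{proof}

We now state Struwe's argument in the form we need.

\begin{lemma}\label{lem:struwe}
Let $B\subset\M$ be compact, possibly empty, and let $\mathcal F$ be a non-empty family of non-empty compact subsets of $\M$. Suppose that $\eta(F)\in\mathcal F$ whenever $F\in\mathcal F$ and $\eta:\M\to\M$ is homotopic to the identity relative to $B$. If
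\[
c(k):=\inf_{F\in\mathcal F}\max_F\A_k>\max\Big\{0,\sup_B\A_k\Big\}
\]
for all $k$ in an open interval $I$, then $\A_k$ has a critical point for almost every $k\in I$.
\end{lemma}

\begin{proof}
The function $c$ is non-decreasing. Let $k\in I$ be a point where it is differentiable, and let $D>c'(k)+1$. For small $\epsilon>0$ there is $F\in\mathcal F$ with $\max_F\A_{k+\epsilon}\le c(k)+D\epsilon$. Use the truncated flow of $\A_k$ with $\max\{0,\sup_B\A_k\}<b<b'<c(k)$. Then $\phi_1(F)\in\mathcal F$, so some $\gamma\in F$ satisfies $\A_k(\phi_1(\gamma))\ge c(k)$. It follows that
\[
c(k)\le\A_k(\phi_s(\gamma))\le\A_k(\gamma)\le\A_{k+\epsilon}(\gamma)\le c(k)+D\epsilon,\qquad s\in[0,1].
\]
By \eqref{eq:basic} the duration of $\gamma$ is at most $D$, so that of $\phi_s(\gamma)$ is at most $D+1$. The action drops by at most $D\epsilon$ along this piece of flow line, so at one of its points
\[
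\frac{|\nabla\A_k|^2}{\sqrt{1+|\nabla\A_k|^2}}\le D\epsilon .
\]
Letting $\epsilon\to0$ we get a Palais-Smale sequence at level $c(k)>0$ with bounded durations, and Lemma \ref{lem:flow} applies.
\end{proof}

\section{The critical values $c_\NN$, $c_J$ and $\kappa$}\label{sec:values}

When $Q_0=Q_1=Q$, we write $K$ and $J$ for $K_i$ and $J_i$, and $\NN_0$ for the component containing the constant paths. The first statement below is \cite[Lemma 3.9]{Ass16}, and the others have the same proof.

\begin{lemma}\label{lem:bounded}
\begin{enumerate}
\item For every component $\NN$ we have $c_\NN\le c(L;Q_0,Q_1)$.
\item If $K_0$ and $K_1$ are finite, then $c_\NN\le c_u(L)$ for every $\NN$.
\item If $Q_0=Q_1$, then $c_{\NN_0}\le c(L;K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be, respectively, the normal subgroup generated by $K_0$ and $K_1$, the trivial group, and $K$. In each case the paths of the given component lift to paths in $\widetilde M/G$ which join two fixed compact sets. Such a lift can be closed up by a geodesic of duration one and uniformly bounded action. For $k>c(L;G)$ the resulting loop has non-negative action, so $\A_k$ is bounded from below on the component.
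\end{proof}

\begin{oss}\label{rem:gap}
According to \cite[Lemma 3.4]{Ass16}, equality always holds in (1). The argument given there uses the identity $c(L;\langle G,G'\rangle)=\max\{c(L;G),c(L;G')\}$ of \cite[Lemma 3.3]{Ass16}, which is not valid in general. For $L=\frac12|v|^2+v_x+v_y$ on the flat torus, the two coordinate subgroups of $\Z^2$ have critical value $\frac12$, while $c(L)=1$. For this reason we keep $c_\NN$ and $c(L;Q_0,Q_1)$ apart. When they agree, Theorem \ref{thm:low}(2) contains \cite[Theorem 3]{Ass16}, by Lemma \ref{lem:kappa}(1).
\end{oss}

Below $c_J$, a single loop of negative action can be spread over a whole submanifold.

\begin{lemma}\label{lem:family}
If $k<c(L;J_0)$, then there is a continuous family $\{\Gamma_q\}_{q\in Q_0}$ of $H^1$-loops such that $\Gamma_q$ is based at $q$ and $S_k(\Gamma_q)\le-1$. The same holds for $J_1$ and $Q_1$.
\end{lemma}

\begin{proof}
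There is a smooth loop $\delta$ with $S_k(\delta)<0$ which is freely homotopic to an element of $J_0$. Replacing it by an iterate, we may assume that
\begin{equation}\label{eq:step}
S_k(\delta)+L(\delta(0),0)+k\le-1 .
\end{equation}
By the definition of $J_0$, there is a smooth family of loops $\{\zeta_q\}_{q\in Q_0}$, freely homotopic to $\delta$ and with the same period, such that $\zeta_q(0)=q$.

Choose closed balls $D_1,\dots,D_N\subseteq Q_0$ whose interiors cover $Q_0$, and a partition of unity $\rho_1,\dots,\rho_N$ subordinate to these interiors. Since $D_i$ is contractible, there is a smooth family of free loops $\zeta^i_{q,s}$, for $(q,s)\in D_i\times[0,1]$, with $\zeta^i_{q,0}=\zeta_q$ and $\zeta^i_{q,1}=\delta$. For a large integer $m$, put $t_0(q)=0$ and $t_i(q)=m(\rho_1(q)+\dots+\rho_i(q))$. For $t\in[t_{i-1}(q),t_i(q)]$ define
\[
\xi_{q,t}:=\zeta^i_{q,s},\qquad s=\min\{1,\ t-t_{i-1}(q),\ t_i(q)-t\}.
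\]
If $q\notin D_i$, the interval is a point and we set $\xi_{q,t}:=\zeta_q$. The loop $\xi_{q,t}$ depends continuously on $(q,t)\in Q_0\times[0,m]$. It equals $\zeta_q$ for $t=0$ and $t=m$, and it equals $\delta$ if $t$ has distance at least one from all the $t_i(q)$.

The base points form a loop $\beta_q(t):=\xi_{q,t}(0)$, $t\in[0,m]$, based at $q$. Its speed is bounded independently of $q$ and $m$. If $q'\to q$, then $\dot\beta_{q'}\to\dot\beta_q$ outside finitely many values of $t$, so $q\mapsto\beta_q$ is continuous in $H^1$.

Let $\Gamma_q$ consist of $m$ steps, the $l$-th of which follows $\beta_q|_{[l-1,l]}$ and then goes once around $\xi_{q,l}$. This is a continuous family of loops, and $\Gamma_q$ is based at $q$. Each step has action at most $C$, with $C$ independent of $q$ and $m$. By \eqref{eq:step}, the $l$-th step has action at most $-1$ unless some $t_i(q)$ lies in $(l-2,l+1)$. This happens for at most $3(N+1)$ values of $l$. Therefore
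\[
S_k(\Gamma_q)\le-m+3(N+1)(C+1),
\]
which is less than $-1$ for large $m$.
\end{proof}

From now on, homology and cohomology have coefficients in $\Z_2$. For a closed set $Y\subseteq Q_0$, the group $\check H^*(Y)$ is the direct limit of the singular cohomology groups of the open neighborhoods of $Y$ in $Q_0$.

\begin{lemma}\label{lem:kappa}
Let $\Omega$ be a connected component of $Z$.
\begin{enumerate}
\item For all $q\in Z$ we have $h(q)\le H(q,0)\le E(q,0)+|d_vL(q,0)|^2/4a$.
\item If $k>\max_\Omega h$, then some class in $\check H^0(Z)$ equals $1$ on $\Omega$ and vanishes on $\{h\ge k\}$. In particular $\kappa\le\max_\Omega h$.
\item If $\Omega$ is isolated and is a closed manifold, then $\kappa\le\inf_\Omega h$.
\item If $Q_0$ and $Q_1$ intersect cleanly, then \eqref{eq:clean} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f=0$, and minimize over $v$ in the inequality $L(q,v)\ge-E(q,0)+d_vL(q,0)[v]+a|v|^2$.

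(2) The set $\{h<k\}$ is an open neighborhood of the component $\Omega$ in the compact metric space $Z$. Hence it contains an open and closed subset of $Z$ containing $\Omega$. Take the characteristic function of this subset.

(3) The top class of $\Omega$, extended by zero to $Z$, is non-zero. It vanishes on every closed subset of $Z$ which does not contain $\Omega$, and so on $\{h\ge k\}$ for $k>\inf_\Omega h$.

(4) Here $Z$ is a finite disjoint union of closed manifolds. Since always $\kappa\ge\inf_Zh$, statement (3) gives $\kappa=\inf_Zh$. Near $q\in Z$ there are coordinates in which $Q_0$ and $Q_1$ are both linear subspaces. Cutting off linear functions, we see that the differentials $d_qf$ of the functions vanishing on $Q_0\cup Q_1$ fill $N_q^*Q_0\cap N_q^*Q_1$.
\end{proof}

\section{Existence results for high energies}\label{sec:high}

\begin{oss}\label{rem:essential}
Let $\NN=\PP\times(0,\infty)$ be inessential. Then $Z_\NN$ is connected, because it has a basis of connected neighborhoods. Suppose moreover that $Z_\NN$ is a strong deformation retract of a neighborhood $\mathcal U$. A map $(D^l,S^{l-1})\to(\PP,Z_\NN)$ can be deformed into $\mathcal U$, and then into $Z_\NN$, relative to the boundary. So $\pi_l(\PP,Z_\NN)$ is trivial for all $l\ge1$.
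\end{oss}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Suppose that $\A_k$ has no critical point in $\NN$. We show that $\inf_\NN\A_k=0$ and that $\NN$ is inessential.

Choose $k'\in(c_\NN,k)$. Both $\A_{k'}$ and $\A_k$ are bounded from below on $\NN$. By \eqref{eq:basic}, $T$ and $\|x'\|_2$ are bounded on every sublevel of $\A_k$ in $\NN$.

Let $(x_n,T_n)$ be any minimizing sequence for $\A_k|_\NN$. We claim that $T_n\to0$. Otherwise, along a subsequence, $T_n\to T>0$ and $x_n\to x$ uniformly and weakly in $H^1$. Uniform convergence gives $(x,T)\in\NN$. By \eqref{eq:dT} and \eqref{eq:growth} we have $\A_k(x_n,T_n)-\A_k(x_n,T)\to0$. Weak lower semicontinuity of the action then shows that $(x,T)$ is a minimizer, which is a contradiction.

Now \eqref{eq:basic} gives $\|x_n'\|_2\to0$ and $\inf_\NN\A_k\ge0$. Hence a subsequence of $x_n$ converges in $H^1$ to a point of $Z_\NN$. Constant paths of short duration have arbitrarily small action, so $\inf_\NN\A_k=0$.

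For $\epsilon>0$ let $\NN^\epsilon:=\NN\cap\{\A_k<\epsilon\}$, and let $\mathcal V_\epsilon$ be its projection to $\PP$. This is an open set containing $Z_\NN$. Every neighborhood of $Z_\NN$ contains some $\mathcal V_\epsilon$, since otherwise we would find a minimizing sequence staying away from $Z_\NN$. It remains to prove that $\mathcal V_\epsilon\hookrightarrow\PP$ is a weak homotopy equivalence.

By the convexity of $L$, the function $T\mapsto\A_k(x,T)$ is convex. So the fibers of $\NN^\epsilon\to\mathcal V_\epsilon$ are intervals. A partition of unity gives a continuous section, and linear interpolation in $T$ shows that this projection is a homotopy equivalence.

Finally, for every $c>\epsilon$ the gradient of $\A_k$ is bounded away from zero on $\NN\cap\{\epsilon/2\le\A_k\le c\}$. This follows from Lemma \ref{lem:flow}, as the durations are bounded there and there are no critical points. Therefore the truncated flow with $b'=\epsilon/2$ moves any compact subset of $\NN$ into $\NN^\epsilon$ in finite time. Since the flow preserves $\NN^\epsilon$, the inclusion $\NN^\epsilon\hookrightarrow\NN$ is a weak homotopy equivalence.
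\end{proof}

\section{Existence results for low energies}\label{sec:low}

In this section $Z\neq\emptyset$. The open sets
\[
W_r:=\{q\in Q_0\mid\operatorname{dist}(q,Q_1)<r\}
\]
form a basis of neighborhoods of $Z$ in $Q_0$. For small $r$, define a continuous map $s_r:W_r\to\M$ by letting $s_r(q)$ be the shortest geodesic from $q$ to $Q_1$, traversed in time $r$. Its speed is less than one. Writing $e:\M\to Q_0$ for the map $\gamma\mapsto\gamma(0)$, we have, for fixed $k$,
\begin{equation}\label{eq:section}
e\circ s_r=\mathrm{id},\qquad\ell\circ s_r<r,\qquad\A_k\circ s_r\le Cr .
\end{equation}
The next lemma is the linking argument mentioned in the introduction.

\begin{lemma}\label{lem:link}
Let $k_0\in\R$, and let $u\in H^j(W_\rho)$ be a class whose image in $\check H^j(\{h\ge k_0\})$ vanishes. Then every sufficiently small $r>0$ has the following property. Let $y$ be a cycle in $W_r$ with $\langle u,y\rangle=1$. Suppose that $z:=s_r(y)$ is homologous in $\M$ to a cycle $z^-$, possibly zero, which is supported in $\{\A_{k_0}<0\}$. Then there is $k_1>k_0$ such that almost every $k\in(k_0,k_1)$ is the energy of a connecting orbit.
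\end{lemma}

\begin{proof}
\emph{Step 1: a set on which the action is non-negative.} By assumption, $u$ vanishes on an open set $O\subseteq W_\rho$ containing $\{h\ge k_0\}$. On the compact set $Z\setminus O$ we have $h<k_0$. So we can cover $Z\setminus O$ by finitely many open sets $U_i\subseteq M$, and find functions $f_i$ vanishing on $Q_0\cup Q_1$, such that $H(q,d_qf_i)<k_0$ on $U_i$. Choose non-negative functions $\chi_i$ supported in $U_i$ whose sum is one on $Z\setminus O$, and put $f:=\sum\chi_if_i$.

The function $f$ vanishes on $Q_0\cup Q_1$, and at points of $Z$ we have $df=\sum\chi_i\,df_i$. By the convexity of $H$, we get $H(q,d_qf)<k_0$ on $Z\setminus O$. Hence there are $\mu>0$ and a neighborhood $V$ of $Z\setminus O$ in $M$ such that $H(q,d_qf+p)\le k_0$ for $q\in V$ and $|p|\le\mu$. The Fenchel inequality yields
\[
L(q,v)+k_0\ge d_qf(v)+\mu|v|,\qquad q\in V .
\]
Since $f$ vanishes at both ends, every $\gamma\in\M$ contained in $V$ satisfies $\A_{k_0}(\gamma)\ge\mu\,\ell(\gamma)$.

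For $\epsilon\in(0,\rho)$ consider the closed sets
\[
\mathcal C:=\{\gamma\in\M\mid\ell(\gamma)\le\epsilon,\ e(\gamma)\notin O\},\qquad\mathcal S:=\mathcal C\cap\{\ell=\epsilon\}.
\]
Paths starting outside $O$ whose lengths tend to zero accumulate only at points of $Z\setminus O$. So we can fix $\epsilon$ such that all paths in $\mathcal C$ are contained in $V$. With $\alpha:=\mu\epsilon$ we obtain
\begin{equation}\label{eq:barrier}
\A_{k_0}\ge0\ \text{ on }\mathcal C,\qquad\A_{k_0}\ge\alpha\ \text{ on }\mathcal S .
\end{equation}

\emph{Step 2: linking.} The space $\M\setminus\mathcal S$ is the union of the open sets $\mathcal U:=\{\ell<\epsilon\}$ and $\M\setminus\mathcal C$. The map $e$ sends $\mathcal U$ into $W_\rho$, and it sends the intersection of the two sets into $O$. Hence $e^*u\in H^j(\mathcal U)$ vanishes on this intersection. By the Mayer-Vietoris sequence, there is a class $\hat u\in H^j(\M\setminus\mathcal S)$ which restricts to $e^*u$ on $\mathcal U$ and to zero on $\M\setminus\mathcal C$.

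Let $r<\epsilon$ be so small that $Cr<\alpha$ in \eqref{eq:section} for $k=k_0$. Then $z$ lies in $\mathcal U$, and $\langle\hat u,z\rangle=\langle u,y\rangle=1$. By \eqref{eq:barrier}, $z^-$ lies in $\M\setminus\mathcal C$, so $\langle\hat u,z^-\rangle=0$. Thus $z$ and $z^-$ are not homologous in $\M\setminus\mathcal S$. In other words, every chain $w$ in $\M$ with $\partial w=z+z^-$ meets $\mathcal S$.

\emph{Step 3: minimax.} Let $B$ be the union of the supports of $z$ and $z^-$. Let $\mathcal F$ be the family of compact sets which contain the support of such a chain $w$. By assumption $\mathcal F$ is non-empty, and it is invariant under maps which fix $B$ pointwise. By Step 2 and \eqref{eq:barrier}, its minimax value satisfies $c(k)\ge\alpha$ for all $k\ge k_0$. On the other hand, $\A_{k_0}<\alpha$ on the compact set $B$. So there is $k_1>k_0$ such that $\max_B\A_k<\alpha$ for $k<k_1$. Lemma \ref{lem:struwe} concludes the proof.
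\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $I$ be the open interval in question, and let $\mathcal E\subseteq I$ be the set of energies without connecting orbits. It is enough to find, for each $k_0\in I$, some $k_1>k_0$ such that $\mathcal E\cap(k_0,k_1)$ is a null set. Indeed, the supremum of all such $k_1$ then cannot belong to $I$.

(1) Since $k_0>\kappa$, some non-zero class in $\check H^j(Z)$ vanishes on $\{h\ge k_0\}$. Represent it by $u\in H^j(W_\rho)$, and take $r$ as in Lemma \ref{lem:link}. The restriction of $u$ to $W_r$ is non-zero, so there is a cycle $y$ in $W_r$ with $\langle u,y\rangle=1$. Put $z:=s_r(y)$.

Suppose that $k_0<c(L;J_0)$, and let $\Gamma_q$ be the loops of Lemma \ref{lem:family} for $k=k_0$. Define $\Phi,\Psi:\M\to\M$ as follows. The path $\Phi(\gamma)$ runs through $\Gamma_{\gamma(0)}$ and then through $\gamma$. The path $\Psi(\gamma)$ runs backwards through $\Gamma_{\gamma(0)}$ and then through $\gamma$. If instead $k_0<c(L;J_1)$, we attach the loops at the final point. In both cases
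\[
\A_{k_0}\circ\Phi\le\A_{k_0}-1 .
\]
Moreover $\Phi\circ\Psi$ is homotopic to the identity, by retracting a loop followed by its reverse. There are two possibilities.

Suppose that $\Psi(z)$ is homologous to a cycle $z'$, possibly zero, supported in $\{\A_{k_0}<1\}$. Then $z$ is homologous to $\Phi(z')$, which is supported in $\{\A_{k_0}<0\}$. Lemma \ref{lem:link} provides $k_1$.

Otherwise, let $\mathcal F$ be the family of compact sets which contain the support of a cycle homologous to $\Psi(z)$. Its minimax value is at least $1$ for all $k\ge k_0$. By Lemma \ref{lem:struwe} with $B=\emptyset$, almost every $k>k_0$ is the energy of a connecting orbit.

(2) Let $u$ represent the class of degree zero given by Lemma \ref{lem:kappa}(2) for $k=k_0$, and let $y$ be a point of $\Omega$. Then $s_r(y)$ is a constant path in $\NN$. Since $k_0<k_\NN$, it can be joined to a path $z^-\in\NN$ with $\A_{k_0}(z^-)<0$. Lemma \ref{lem:link} applies again.
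\end{proof}

\section{Arnold chords}\label{sec:chords}

In this section $Q_0=Q_1=Q\subsetneq M$, so that $\kappa=k(L;Q)$ by Lemma \ref{lem:kappa}(4). The topological argument in the next lemma is classical; compare \cite{Gro73,Ass16,BCS25}.

\begin{lemma}\label{lem:essential}
The space $\M$ has an essential component. If $\pi_l(M,Q)$ is non-trivial for some $l\ge2$, then $\NN_0$ is essential.
\end{lemma}

\begin{proof}
Write $\NN_0=\PP_0\times(0,\infty)$. The constant paths form a compact submanifold of $\PP_0$, hence a strong deformation retract of a neighborhood. On the space of paths from $Q$ to $Q$, evaluation at the starting point is a fibration with a section, and its fiber is the homotopy fiber of $Q\hookrightarrow M$. Therefore $\pi_{l-1}(\PP_0,Q)\cong\pi_l(M,Q)$ for $l\ge2$, and the second claim follows from Remark \ref{rem:essential}.

If $\pi_1(M,Q)$ is non-trivial, then $\M$ has a component without constant paths, and this is essential. Finally, the $\pi_l(M,Q)$ cannot all be trivial, because $H_n(Q)=0\ne H_n(M)$ for $n=\dim M$.
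\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chords}]
The first claim is Theorem \ref{thm:low}(1). The second follows from Theorem \ref{thm:high} and Lemmas \ref{lem:bounded}(1) and \ref{lem:essential}.
\end{proof}

\begin{lemma}\label{lem:negative}
Suppose that $M$ has negative curvature, that $Q$ is a circle and that $K$ is infinite. Then $c_\NN\le c(L;K)$ for every component $\NN$.
\end{lemma}

\begin{proof}
Let $k>k'>c(L;K)\ge c_u(L)$. We work in $\widetilde M$ with the lifted metric of negative curvature. The paths in $\NN$ lift to paths from $\Lambda$ to $\Lambda'$, where $\Lambda,\Lambda'$ are two fixed components of the preimage of $Q$. By Lemma \ref{lem:bounded}(3), we have $S_k\ge-C$ on paths from $\Lambda$ to $\Lambda$ and on paths from $\Lambda'$ to $\Lambda'$.

Two points at distance $d$ are joined by a geodesic of duration $d+1$, on which $|S_k|$ and $|S_{k'}|$ are at most $C(d+1)$. Since $k'>c_u(L)$, closing up with such a geodesic shows that
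\[
S_{k'}(\sigma)\ge-C(d+1)
\]
for every path $\sigma$ whose endpoints are at distance $d$. In particular, the infimum of $S_k$ among paths with given endpoints is finite. So it suffices to bound $S_k(\gamma)$ from below for those paths $\gamma$ from $\Lambda$ to $\Lambda'$ whose action is within $1$ of this infimum.

Let $\sigma$ be a subpath of such a $\gamma$, with duration $T$ and endpoints at distance $d$. Comparison with the geodesic gives $S_k(\sigma)\le C(d+1)$, and hence $(k-k')T\le C(d+1)$. As $L+k\ge|v|-C$, we get $\ell(\sigma)\le C(d+1)$. Thus $\gamma$, parametrized by arc length, is a quasi-geodesic with uniform constants. By the Morse lemma \cite[III.H.1.7]{BH99}, its Hausdorff distance from the geodesic segment with the same endpoints is uniformly bounded.

Each of $\Lambda,\Lambda'$ is at finite Hausdorff distance from the axis of a deck transformation. Two such axes either coincide or have no common endpoint at infinity. In the first case the endpoint of $\gamma$ is at bounded distance from $\Lambda$. Extending $\gamma$ to $\Lambda$, we find $S_k(\gamma)\ge-C$.

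In the second case all geodesic segments from $\Lambda$ to $\Lambda'$ meet a fixed compact set. So $\gamma$ has a point at bounded distance from both $\Lambda$ and $\Lambda'$. Cut $\gamma$ at this point. Adding geodesics of bounded action, we complete the first piece to a path from $\Lambda$ to $\Lambda$, and the second to a path from $\Lambda'$ to $\Lambda'$. Again $S_k(\gamma)\ge-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
By Theorems \ref{thm:high} and \ref{thm:low}(1), it is enough to find an essential component $\NN$ with $c_\NN\le c_J$. Recall that essential components exist by Lemma \ref{lem:essential}.

(a) By Lemma \ref{lem:bounded}(2), every component satisfies $c_\NN\le c_u(L)\le c_J$.

(b) Lift $L$ to the finite cover, and replace $Q$ by a component of its preimage. This does not change $k(L;Q)$, and chords project to chords. So we may assume that $M=\T^m\times N$. Translating the first factor along closed curves shows that $J=\pi_1(M)$. Hence $c_J=c(L)\ge c_\NN$ for every $\NN$.

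(c) Translating the torus $Q$ inside itself shows that $K\subseteq J$. So $c_{\NN_0}\le c(L;K)\le c_J$ by Lemma \ref{lem:bounded}(3). For $l\ge2$ we have $\pi_l(Q)=0$, so $\pi_l(M)$ injects into $\pi_l(M,Q)$. Since $M$ is not aspherical, $\NN_0$ is essential by Lemma \ref{lem:essential}.

(d) By (a) we may assume that $K$ is infinite. As in (c) we have $c(L;K)\le c_J$, and Lemma \ref{lem:negative} applies.

(e) If $Q$ is a point, use (a). If $Q$ is a circle, use (b) when $\chi(M)\ge0$ and (d) when $\chi(M)<0$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\noindent\textbf{A Cantor set of exceptional energies.} We prove Theorem \ref{thm:examples}(1). Endow the surface with a metric which contains a flat disc of radius $3$, with polar coordinates $(r,\varphi)$, and let $Q$ be its center.

Let $X\subset[0,1]$ be a Cantor set containing $0$ and $1$. Choose a smooth function $w:[0,3]\to[0,1]$ with $w(0)=0$, $w(1)=1$ and $w=0$ on $[2,3]$, such that on $[0,1]$ the derivative $w'$ is non-negative and vanishes exactly on $X$. Then $w$ is strictly increasing on $[0,1]$ and vanishes to infinite order at $0$. So $\vartheta:=r\,w(r)\,d\varphi$, extended by zero, is a smooth one-form, with $|\vartheta|=w$ on the disc. Put
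\[
L(q,v):=\tfrac12|v|^2+\vartheta_q(v),\qquad\mathcal E:=\big\{\tfrac12w(r)^2\ \big|\ r\in X\big\}.
\]
We have $k(L;Q)=0$, and all positive energy levels are regular. Since $L+\frac12\ge0$, we have $c(L)\le\frac12$. The circle $\{r=1\}$, traversed clockwise with unit speed, is contractible and has action $2\pi(k-\frac12)$. Hence $c_u(L)=c(L)=\frac12$.

On the disc the Hamiltonian is
\[
H=\tfrac12p_r^2+\tfrac12\big(p_\varphi/r-w(r)\big)^2,
\]
and $p_\varphi$ is conserved. An orbit with energy $k$ leaving $Q$ has $p_\varphi=0$, so
\[
\ddot r=-w(r)w'(r),\qquad\dot r^2=2k-w(r)^2 .
\]
Let $k\in(0,\frac12]$, and let $r_*\in(0,1]$ be given by $w(r_*)^2=2k$. If $r_*\in X$, then $(r,\dot r)=(r_*,0)$ is an equilibrium of the radial equation. In this case $r$ increases to $r_*$ in infinite time, and no orbit leaving $Q$ returns. If $r_*\notin X$, then $r$ reaches $r_*$ in finite time and goes back to zero, which gives a chord. For $k>\frac12$ there is a chord by Corollary \ref{cor:chords}. \qed

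\medskip

Since $c(L;Q)=\frac12\in\mathcal E$, the strict inequality in the second part of Corollary \ref{cor:chords} is needed. For examples in higher dimension, multiply the surface and $Q$ by a closed connected manifold $N$, and add the kinetic energy of $N$ to $L$. The boundary conditions then force the velocity along $N$ to vanish.

\medskip

\noindent\textbf{Energies below $\kappa$.} We prove Theorem \ref{thm:examples}(2). Choose points $q_0\in Q_0\setminus Q_1$ and $q_1\in Q_1\setminus Q_0$, and small balls $B_0,B_1$ around them with disjoint closures, such that $\overline B_0\cap Q_1=\overline B_1\cap Q_0=\emptyset$. Let $U:M\to[0,2]$ be a smooth function with
\[
U(q_0)=U(q_1)=0,\qquad U|_Z=1,\qquad U\ge1\text{ outside }B_0\cup B_1,\qquad\max U=2 .
\]
For $L=\frac12|v|^2-U(q)$ we have $k(L;Q_0,Q_1)=0$ and $c_u(L)=2$. Moreover $h\equiv1$, so $\kappa=1$. An orbit with energy less than $1$ stays in $B_0$ or in $B_1$, and therefore cannot meet both submanifolds. \qed

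\begin{oss}\label{rem:limit}
Above $c_J$ it may be impossible to deform the constant paths into paths of negative action, even if $\A_k$ is unbounded from below. Let $\Sigma$ be a closed orientable hyperbolic surface, $M=\Sigma\times S^2$ and $Q=\Sigma\times\{\mathrm{pt}\}$. Let $L=\frac12|v|^2+\vartheta_q(v)$, where $\vartheta$ is the pull-back of a closed non-exact one-form on $\Sigma$. The group $J$ centralizes $K=\pi_1(\Sigma)$ and so is trivial. Hence $k(L;Q)=c_J=0<c(L;Q)$.

Projecting a path to $\Sigma$ and lifting its endpoints defines a map $\M\to(\widetilde\Sigma\times\widetilde\Sigma)/\pi_1(\Sigma)\cong T\Sigma$, which sends the constant paths onto the zero section. Since $\chi(\Sigma)\neq0$, every deformation of the family of constant paths contains a path which is sent to the zero section. This path projects to a contractible loop in $\Sigma$, so its action is positive for all $k>0$. An extension of Theorem \ref{thm:whole} to all pairs $(M,Q)$ would therefore need other minimax classes.
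\end{oss}

\end{document}
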